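\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\D{\mathcal{D}}
\def\by{\mathbf{y}}
\def\bw{\mathbf{w}}

\begin{document}
\title{Row separation and Removability of Bedford-McMullen sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which totally disconnected Bedford-McMullen sets are removable for continuous $W^{1,2}$ functions and for conformal homeomorphisms. Suppose that the pattern is drawn on an $n\times m$ grid, $n\ge m$, and has $a_j$ rectangles in its $j$-th row. Apart from an explicit exceptional family, we prove that the set is removable if and only if $\sum_j 1/a_j\ge\tau$, where $\tau$ is $1$ or $n/m$ according to the way in which the rows touch. The critical case is included, as are all sets with the strong separation condition and all sets that do not contain two opposite corners of the unit square. As an application, we find sets with equal row counts which no quasiconformal map of the plane takes to one another.
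\end{abstract}

\maketitle

\section{Introduction}

\subsection{Removable sets}
Let $E\subset\R^2$ be compact. We call $E$ \emph{removable} if every continuous function on $\R^2$ that belongs to $W^{1,2}(\R^2\setminus E)$ belongs to $W^{1,2}(\R^2)$. We call $E$ \emph{conformally removable} if every homeomorphism of the sphere that is conformal off $E$ is a M\"obius map. It is classical that removable sets are conformally removable, see \cite{JS}. For Cantor sets the converse was obtained recently.

\begin{thm}[{\cite[Theorem 5.1]{OAI}}, see also \cite{N26}]\label{equiv}
A totally disconnected compact planar set that is conformally removable is removable.
\end{thm}

Sets of $\sigma$-finite length are removable and sets of positive area are not. Between these extremes size does not decide, and recognizing removable sets from their geometry is a long-standing problem, see \cite{You}. In this paper, we solve it for totally disconnected Bedford-McMullen sets, with one family left partly open.

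\subsection{Relevant works and the question}
Sufficient conditions for removability were given by Jones and Smirnov \cite{JS} and by Koskela and Nieminen \cite{KN}. Ntalampekos proved that the Sierpi\'nski gasket and all Sierpi\'nski carpets are non-removable \cite{N19,N21}.

The works closest to ours concern graphs of functions, which are also made of long thin pieces. Kaufman \cite{Kau} constructed non-removable graphs. Tecu \cite{Tecu} showed that $2/3$ is the critical H\"older exponent for removability, and Doherty and Miller \cite{DM} adapted his construction to the Brownian graph. Liu \cite{Liu} proved that the Brownian graph is not conformally removable, and also treated H\"older graphs. These constructions use the same number of crossings at every height. In a self-affine set the numbers of crossings at different heights can grow at different exponential rates, and we know of no exact criterion for such sets.

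The sets of Bedford \cite{Bed} and McMullen \cite{McM} are the basic examples, which leads to the question: \emph{Can one read off from its pattern whether a totally disconnected Bedford-McMullen set is removable?}

One of our conditions has a counterpart in the work of Liang, Miao and Ruan \cite{LMR} on gap sequences, which builds on \cite{MXX}. Their component separation condition asks for one piece of one approximation that stays isolated when the pattern is surrounded by its translates. Self-affinity then reproduces this isolated piece in every rectangle of every level. Our condition is an analogue for a whole row. One row that is isolated from below produces a horizontal passage through every rectangle. If instead all consecutive rows touch, a path can only cross by following long thin gaps. These two situations give the two thresholds $1$ and $n/m$.

A second ingredient is needed when the row counts differ, because the heights that decide removability then form a null set. We reach them from Lebesgue measure through product measures whose factors change slowly. This is a flow argument on a tree in the spirit of Lyons \cite{Lyons}; slowly changing product measures were used for self-affine sets by Das and Simmons \cite{DS}.

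Section~2 contains the definitions and the results. Removability is proved in Section~3 and non-removability in Section~4. Section~5 gives an application to quasiconformal equivalence, and Section~6 contains further remarks.

\section{Definitions, notation and main results}

\subsection{Definitions and notation}
Let $n\ge m\ge2$ be integers and $\Sigma=\{0,\dots,m-1\}$. Let $\D\subset\{0,\dots,n-1\}\times\Sigma$ with $1<\#\D<mn$. The \emph{Bedford-McMullen set} $E$ is the attractor of the maps
\[
\Psi_{(i,j)}(x,y)=\Big(\frac{x+i}{n},\frac{y+j}{m}\Big),\qquad (i,j)\in\D .
\]
It has zero area. Put
\[
D_j=\{i:(i,j)\in\D\},\qquad a_j=\#D_j,\qquad \Theta=\sum_{j\in\Sigma}\frac1{a_j},
\]
with $\Theta=\infty$ if some $a_j$ is zero. We call the $j$-th row \emph{empty} if $a_j=0$ and \emph{single} if $a_j=1$.

The images of $[0,1]^2$ under compositions of $k$ of the maps are the \emph{rectangles of level $k$}. They have width $w_k=n^{-k}$ and height $h_k=m^{-k}$, and their union is denoted by $Q_k$. A word $\by=y_1\cdots y_k\in\Sigma^k$ determines an $m$-adic interval $I(\by)$, and we call $\R\times I(\by)$ the \emph{row} $\by$. This row contains
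\[
A(\by)=a_{y_1}\cdots a_{y_k}
\]
rectangles of level $k$, whose union is denoted by $Q(\by)$. If $\by\neq0^k$, then $\by^-$ is the row of the same level immediately beneath $\by$.

\subsection{The row separation condition and sealed sets}
We say that $E$ satisfies the \emph{row separation condition} (RSC) if there is a word $\bw$, not consisting only of zeros, such that
\[
Q(\bw)\cap\big(Q(\bw^-)+(i,0)\big)=\emptyset\qquad\text{for }i=-1,0,1 .
\]
As with the condition of \cite{LMR}, the translates make the property hereditary:
\begin{equation}\label{hered}
Q(\by\bw)\cap Q(\by\bw^-)=\emptyset\qquad\text{for every word }\by .
\end{equation}

Let $E^j=\bigcup_{i\in D_j}\Psi_{(i,j)}(E)$. For $1\le j\le m-1$, the \emph{contact set} $C_j=E^{j-1}\cap E^j$ lies on the line $y=j/m$. We call $E$ \emph{linked} if every $C_j$ is nonempty. We call $E$ \emph{sealed} if
\begin{itemize}
\item $E$ is linked and has at most one single row, and
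\item in case $a_0=1$ or $a_{m-1}=1$, every $C_j$ has at least two points.
\end{itemize}
Finally, $E$ is \emph{exceptional} if it is not linked and does not satisfy the RSC. The next lemma shows that this is a strong restriction.

\begin{lem}\label{exc}
If $E$ is exceptional, then it contains two opposite corners of $[0,1]^2$, and every $D_j$ contains two digits that are consecutive modulo $n$. Moreover, $E$ does not satisfy the strong separation condition.
\end{lem}

\begin{proof}
No row is empty, since otherwise the RSC holds. Let $C_j=\emptyset$. As $d\to\infty$, the sets $Q(j0^d)$ and $Q((j0^d)^-)$ decrease to subsets of $E^j$ and $E^{j-1}$, so they are disjoint for large $d$. Since the RSC fails, their limits meet after a translation by $(\pm1,0)$. Hence one of the bottom and top rows contains the digit $0$ and the other contains $n-1$. This gives two opposite corners. It also shows that $E\cap(E+(1,0))\ne\emptyset$.

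If some $D_i$ had no two consecutive digits modulo $n$, the rectangles of row $i$ and their translates by $(\pm1,0)$ would be pairwise disjoint. The RSC would then hold with $\bw=ij0^d$.

Under strong separation, $E\cap(E+(1,0))\neq\emptyset$ forbids adjacent digits in a row. So every row would contain $0$ and $n-1$. Then $E$ would contain a vertical segment, which strong separation excludes.
\end{proof}

\subsection{Results and examples}
We first state the two halves of the criterion, each under its natural hypotheses.

\begin{thm}\label{rem}
A totally disconnected Bedford-McMullen set is removable in each of the following cases:
\begin{enumerate}
\item $\Theta\ge n/m$;
\item $\Theta\ge1$ and the RSC holds;
\item at least two rows are single;
\item $a_0=1$ or $a_{m-1}=1$, and some $C_j$ consists of one point.
\end{enumerate}
\end{thm}

\begin{thm}\label{non}
A Bedford-McMullen set is not removable in each of the following cases:
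\begin{enumerate}
\item $\Theta<1$;
\item $\Theta<n/m$ and the set is sealed.
\end{enumerate}
\end{thm}

Together they give our main result.

\begin{thm}\label{main}
Let $E$ be a totally disconnected Bedford-McMullen set which is not exceptional. Put $\tau=n/m$ if $E$ is sealed, and $\tau=1$ otherwise. Then
\[
E\text{ is removable}\iff E\text{ is conformally removable}\iff\sum_{j=0}^{m-1}\frac1{a_j}\ge\tau .
\]
\end{thm}

\begin{proof}
If $\Theta<\tau$, apply Theorem~\ref{non}. Let $\Theta\ge\tau$. If $E$ is sealed, case (1) of Theorem~\ref{rem} applies. If $E$ is not linked, it satisfies the RSC and case (2) applies. If $E$ is linked but not sealed, case (3) or (4) applies. The first equivalence follows from Theorem~\ref{equiv}, which is used nowhere else.
\end{proof}

\begin{cor}\label{cor}
Let $E$ be a totally disconnected Bedford-McMullen set.
\begin{enumerate}
\item If $E$ satisfies the strong separation condition, it is removable if and only if $\Theta\ge1$.
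\item If $E$ does not contain two opposite corners of $[0,1]^2$, it is removable if and only if $\Theta\ge\tau$. Here $\tau=n/m$ if $D_j\cap D_{j+1}\ne\emptyset$ for all $j$ modulo $m$, $a_0,a_{m-1}\ge2$, and at most one row is single. Otherwise $\tau=1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{exc}, $E$ is not exceptional. In (1), all $C_j$ are empty. In (2), a contact point has the same sequence of column digits from above and from below, since two different expansions would end in $0^\infty$ and $(n-1)^\infty$ and produce opposite corners. Hence $C_j\ne\emptyset$ if and only if $D_{j-1}\cap D_j$ and $D_0\cap D_{m-1}$ are both nonempty. Also $\#C_1\le1$ if $a_0=1$, and $\#C_{m-1}\le1$ if $a_{m-1}=1$.
\end{proof}

In the following examples some column of the pattern is empty and none is full. The horizontal projection and the vertical slices of $E$ then contain no interval, so $E$ is totally disconnected.

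\begin{exmp}\label{ex1}
Let $n=7$, $m=3$, $D_0=\{1,3\}$ and $D_2=\{1,5\}$. Let $E_1$ have $D_1=\{3,5\}$, and let $E_2$ have $D_1=\{4,5\}$. In both cases $\Theta=3/2$. The set $E_1$ is sealed and $3/2<7/3$, so it is not removable. For $E_2$ we have $\tau=1$, so it is removable.
\end{exmp}

\begin{exmp}\label{ex2}
Let $n=18$ and $m=5$, with rows $\{1,3\},\{3\},\{3,5\},\{5\},\{1,5\}$. This set is linked and $\Theta=7/2<n/m$, but it is removable because two rows are single. Adding the digit $(7,1)$ gives a sealed set with $\Theta=3$, which is not removable.
\end{exmp}

\section{Removable Bedford-McMullen sets}

In this section $E$ is totally disconnected, so no row or column of the pattern is full. We fix a continuous $u\in W^{1,2}(\R^2\setminus E)$ and set $\nabla u=0$ on $E$. It suffices to prove that $u$ is absolutely continuous on almost every horizontal and vertical line. Put
\[
V_k=Q_k+[-w_k,w_k]\times[-h_k,h_k],\qquad \eta_k=\|\nabla u\|_{L^2(V_k)} .
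\]
The sets $V_k$ decrease to $E$, so $\eta_k$ decreases to $0$. Constants $C$ depend only on $E$ unless stated otherwise.

A \emph{horizontal run} of level $k$ is a maximal block $Z=[\alpha,\beta]\times I$ of consecutive level-$k$ rectangles in one row. It contains at most $2n$ rectangles. Its \emph{pads} are the open rectangles of width $w_k/2$ and height $h_k$ adjacent to it on the left and on the right. They do not meet $Q_k$. The intervals $\widehat Z=(\alpha-w_k/2,\beta+w_k/2)$ of distinct runs in one row are disjoint.

For $y$ in the interior of $I$, let $[u]_Z(y)$ be the mean of $u(\cdot,y)$ over the right pad minus its mean over the left pad. Then
\begin{equation}\label{der}
|[u]_Z'(y)|\le\frac2{w_k}\int_{\widehat Z}|u_y(x,y)|\,dx\quad\text{for a.e. }y .
\end{equation}
For almost every $y$, the function $v_y(x)=u(x,y)-\int_0^xu_x(t,y)\,dt$ is continuous, and is locally constant off the horizontal slice of $E$. Let $\Delta_Z(y)$ be its value on the right pad minus its value on the left pad. Then
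\begin{equation}\label{jump}
[u]_Z(y)=\Delta_Z(y)+\int u_x(x,y)\chi_Z(x)\,dx,\qquad \Delta_Z(y)=\sum_{Z'}\Delta_{Z'}(y).
\end{equation}
Here $\chi_Z$ is the trapezoid function equal to $1$ on $[\alpha,\beta]$ and to $0$ off $\widehat Z$. The sum is over the runs $Z'\subset Z$ of level $k+1$ at height $y$.

If $\Delta_Z(y)=0$ for all runs at height $y$, then $v_y$ is constant on a dense set. In that case $u(\cdot,y)$ is absolutely continuous. Vertical runs and the corresponding quantities are defined by exchanging the coordinates.

For a run $Z$ of level $k$, let $W_Z=Z+(-w_k,w_k)\times(-h_k,h_k)$. At each level these windows lie in $V_k$ and have bounded overlap. The first lemma measures the cost of going around an isolated piece.

\begin{lem}\label{island}
For a horizontal run and a vertical run of level $k$, respectively,
\[
\sup_y|[u]_Z(y)|\le C\Big(\frac{h_k}{w_k}\Big)^{1/2}\|\nabla u\|_{L^2(W_Z)},\qquad
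\int|[u]_Z(x)|\,dx\le C\int_{W_Z}|\nabla u| .
\]
\end{lem}

\begin{proof}
Rescale the level-$k$ grid to the unit grid. Inside $W_Z$, the set $E$ becomes a finite union of integer translates of $E$. Up to translation, only finitely many configurations occur. Such a union is compact and zero-dimensional, so it does not separate a planar domain \cite[Chapters II and IV]{HW}. Hence there is a connected finite union $\Omega$ of open rectangles in $W_Z\setminus E$ which contains both pads.

Fix one $\Omega$ for each configuration, apply the $L^1$ Poincar\'e inequality on it, and scale back. For some constant $c$,
\[
\int_\Omega|u-c|\le C\int_\Omega\big(w_k|u_x|+h_k|u_y|\big)\le Ch_k\int_{W_Z}|\nabla u| .
\]
For a vertical run this gives the second inequality. For a horizontal run it bounds the mean of $|[u]_Z|$ by $Cw_k^{-1}\int_{W_Z}|\nabla u|$. By \eqref{der}, the oscillation of $[u]_Z$ has the same bound. The Cauchy-Schwarz inequality finishes the proof.
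\end{proof}

\begin{lem}\label{vert}
The function $u$ is absolutely continuous on almost every vertical line.
\end{lem}

\begin{proof}
Let $G_k(x)$ be the sum of $|\Delta_Z(x)|$ over the vertical runs of level $k$ at abscissa $x$. By the vertical form of \eqref{jump}, $G_k$ is nondecreasing in $k$. By the same formula and Lemma~\ref{island}, $\int G_k\le C\int_{V_k}|\nabla u|\to0$. So $G_k=0$ almost everywhere for all $k$.
\end{proof}

If a row is empty, almost every horizontal line misses $E$, and $E$ is removable. From now on no row is empty, and all runs are horizontal.

Let $\rho=\log n/\log m$ and $\ell(k)=\lceil\rho k\rceil$. For $\omega\in\Sigma^\N$, write $\omega|k$ for its first $k$ digits, and put
\[
A_k(\omega)=A(\omega|k),\qquad B_k(\omega)=I(\omega|\ell(k)).
\]
Thus $w_k/m<|B_k(\omega)|\le w_k$. For a run $Z$ of level $k$ in the row $\omega|k$, let $J_Z(\omega)$ be the mean of $[u]_Z$ over $B_k(\omega)$.

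\begin{lem}\label{local}
Let $Z$ be a run of level $k$ in the row $\by=\omega|k$.
\begin{enumerate}
\item If $Z'$ ranges over the runs of level $k+1$ contained in $Z$ and in the row $\omega|(k+1)$, then
\[
\Big|J_Z(\omega)-\sum_{Z'}J_{Z'}(\omega)\Big|\le C\|\nabla u\|_{L^2(\widehat Z\times B_k(\omega))}.
\]
\item If $Z\cap Q(\by^-)=\emptyset$ and $t$ is the height of the bottom of $Z$, then
\[
|J_Z(\by0^\infty)|\le C\|\nabla u\|_{L^2(\widehat Z\times(t-w_k,t+w_k))}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{jump}, $|[u]_Z-\sum[u]_{Z'}|\le\int_{\widehat Z}|u_x|\,dx$. Average this over $B_{k+1}(\omega)$, and use \eqref{der} to compare the means of $[u]_Z$ over $B_{k+1}(\omega)$ and $B_k(\omega)$. The total error is at most $Cw_k^{-1}\int_{\widehat Z\times B_k(\omega)}|\nabla u|$, and the domain of integration has area at most $Cw_k^2$.

(2) Let $b=h_{\ell(k)}$. The set $\big(\widehat Z\times(t-b,t+b)\big)\setminus Z$ misses $Q_k$. It is a U-shaped union of three rectangles whose sides and overlaps are comparable to $w_k$. The number $J_Z(\by0^\infty)$ is the difference of the means of $u$ over its two arms. Apply the Poincar\'e inequality.
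\end{proof}

Now fix a run $Z_0$. For $k$ at least its level, define
\[
s_k(\omega)=\sum_Z J_Z(\omega),
\]
where $Z$ ranges over the level-$k$ runs contained in $Z_0$ and in the row $\omega|k$. There are at most $A_k(\omega)$ terms, and $s_k$ depends only on $\omega|\ell(k)$.

Identify Lebesgue measure on $[0,1]$ with the uniform product measure on $\Sigma^\N$, and extend $\Delta_{Z_0}$ by zero. By \eqref{jump}, $\sum_Z[u]_Z\to\Delta_{Z_0}$ in $L^1$. Taking conditional expectations, $s_k\to\Delta_{Z_0}$ in $L^1$ as well. It therefore remains to prove that
\begin{equation}\label{goal}
s_k\to0\quad\text{in Lebesgue measure.}
\end{equation}
Put $e_k(B)=\int_{V_k\cap(\R\times B)}|\nabla u|^2$. Lemma~\ref{local}(1) and the Cauchy-Schwarz inequality give
\begin{equation}\label{tree}
|s_{k+1}(\omega)-s_k(\omega)|^2\le CA_k(\omega)\,e_k(B_k(\omega)),\qquad \sum_Be_k(B)\le\eta_k^2,
\end{equation}
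where $B$ ranges over the $m$-adic intervals of level $\ell(k)$.

For a probability vector $p$ on $\Sigma$, let
\[
H(p)=-\sum_jp_j\log p_j,\qquad \Lambda(p)=\sum_jp_j\log a_j .
\]
A \emph{$q$-measure} is a product measure on $\Sigma^\N$ whose factors equal $q$ from some index on. The next lemma allows us to test \eqref{goal} on such measures.

\begin{lem}\label{flow}
Let $\rho H(q)>\Lambda(q)$. If $s_k\to0$ in $\nu$-measure for every $q$-measure $\nu$, then \eqref{goal} holds.
\end{lem}

\begin{proof}
Constants in this proof may depend on $q$ and $u$, but not on the large integer $K$. Let $p$ be the uniform vector. Since all $a_j<n$, we have $\rho H(p)=\log n>\Lambda(p)$. Let $3c>0$ be the smaller of the values of $\rho H-\Lambda$ at $p$ and at $q$. For a small $\delta>0$ put
\[
t_i=\min\{1,\delta\log^+(i/\ell(K))\},\qquad p^i=(1-t_i)p+t_iq .
\]
Let $\nu$ be the product of the $p^i$. It is a $q$-measure, and it is uniform on the first $\ell(K)$ digits.

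Consider $X_k=-\log\big(\nu(B_k(\omega))A_k(\omega)\big)$, where intervals are identified with cylinders. Its mean is
\[
\sum_{i\le\ell(k)}H(p^i)-\sum_{i\le k}\Lambda(p^i).
\]
The function $H$ is concave and $\Lambda$ is linear. Moreover $|t_i-t_k|\le\delta|\log(i/k)|$ and $\sum_{i\le\ell(k)}|\log(i/k)|\le Ck$. Hence the mean is at least $(3c-C\delta)k$. Fix $\delta$ so that this is at least $2ck$.

The variable $X_k$ is a sum of $\ell(k)$ independent terms with uniformly bounded fourth moments. Thus $\nu\{X_k<ck\}\le Ck^{-2}$, and the set
\[
Y=\{\omega:\ \nu(B_k(\omega))A_k(\omega)\le e^{-ck}\text{ for all }k\ge K\}
\]
has $\nu(Y)\ge1-C/K$. By \eqref{tree},
\[
\int_Y|s_{k+1}-s_k|^2\,d\nu\le Ce^{-ck}\qquad(k\ge K).
\]
So $s_k$ converges in $L^2(Y,\nu)$. By hypothesis the limit is zero, which gives $\|s_K\|_{L^2(Y,\nu)}\le Ce^{-cK/2}$. Finally, $s_K$ has the same distribution under $\nu$ as under Lebesgue measure. Let $K\to\infty$.
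\end{proof}

When $\Theta\ge1$, we shall use the vector
\[
q^*_j=\frac1{a_j\Theta}.
\]
It satisfies $\rho H(q^*)-\Lambda(q^*)=(\rho-1)H(q^*)+\log\Theta$. This is positive: if $\rho=1$, then $a_j<m$ and so $\Theta>1$. For every $q^*$-measure $\nu$ there is a constant $C_\nu$ such that
\begin{equation}\label{nu}
\nu(I(\by))\le C_\nu\,q^*_{y_1}\cdots q^*_{y_k}=\frac{C_\nu}{\Theta^kA(\by)}\qquad(\by\in\Sigma^k).
\end{equation}
The following lemma shows that it is enough to control one height in each row.

\begin{lem}\label{transfer}
Let $\Theta\ge1$. Suppose that there are $\theta\in\Sigma^\N$ and $d\ge1$ such that
\begin{equation}\label{pass}
\sum_{\by\in\Sigma^k}\frac{s_{k+d}(\by\theta)^2}{A(\by)}=o(\Theta^k).
\end{equation}
Then \eqref{goal} holds.
\end{lem}

\begin{proof}
Let $\nu$ be a $q^*$-measure and let $\gamma=\max_jq_j^*<1$. Given $k$, put $K=\ell(k)$ and $\omega^*=(\omega|K)\theta$. Then $s_k(\omega)=s_k(\omega^*)$.

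Let $k\le i<K+d$. The intervals $B_i(\by\theta)$, $\by\in\Sigma^K$, are distinct. By \eqref{nu} and $\Theta\ge1$, we have $\nu(I(\by))A_i(\by\theta)\le C_\nu'\gamma^{K-i}$, where $C'_\nu$ may also depend on $d$. Hence \eqref{tree} gives
\[
\int|s_{i+1}(\omega^*)-s_i(\omega^*)|^2\,d\nu(\omega)\le CC'_\nu\gamma^{K-i}\eta_k^2 .
\]
The square roots of these bounds add up to $O(\eta_k)$. Also $\int s_{K+d}(\omega^*)^2\,d\nu\to0$ by \eqref{nu} and \eqref{pass}. Thus $s_k\to0$ in $L^2(\nu)$, and Lemma~\ref{flow} applies.
\end{proof}

One more lemma is needed for case (4). Suppose that $n>m$, $a_0=1$ and $\#C_j=1$. Call a rectangle $R$ of level $k$ \emph{lone} if its row word $\by$ ends in $0$. It then meets no other rectangle of that row, so it is a run. Let $\omega^R=\by j0^\infty$, and let $t_R$ be the height with these digits. Put
\[
\Box_R=\widehat R\times(t_R-w_k,t_R+w_k),\qquad e(R)=\|\nabla u\|_{L^2(\Box_R)} .
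\]

\begin{lem}\label{lone}
For all large $k$, every lone rectangle $R$ of level $k$ satisfies $|J_R(\omega^R)|\le Ck\,e(R)$.
\end{lem}

\begin{proof}
Since $a_0=1$, the bottom edge of $E^j$ consists of $a_j$ points. Exactly one of them lies in $E^{j-1}$. By compactness there is $d\ge2$ such that all but one of the $a_j$ rectangles in the row $j0^{d-1}$ are disjoint from $Q((j0^{d-1})^-)$. Since $R$ is lone, the same is true of their copies in $R$. Let $R'$ be the remaining copy. Applying Lemma~\ref{local}(1) $d$ times and then Lemma~\ref{local}(2), we get
\[
|J_R(\omega^R)-J_{R'}(\omega^R)|\le Ce(R).
\]

For $r\ge k+d$, let $R_r$ be the unique level-$r$ rectangle in $R'$ and in the row $\omega^R|r$. It is lone. Consider the $k$ values $\ell(k+d)\le r<\ell(k+d)+k$. For these, $\omega^{R_r}$ and $\omega^R$ agree in the first $\ell(k+d)$ digits, so $J_{R'}$ takes the same value at both. Apply Lemma~\ref{local}(1) at $\omega^{R_r}$ along the chain $R'=R_{k+d}\supset\dots\supset R_r$. There are at most $Ck$ steps, and all the regions involved lie in $\Box_R$. Hence
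\[
|J_R(\omega^R)|\le|J_{R_r}(\omega^{R_r})|+Ck\,e(R).
\]

The box $\Box_{R_r}$ is centred at height $t_R+jh_{r+1}$ and has half-height $w_r$. Since $n>m$, for large $k$ these $k$ boxes are disjoint subsets of $\Box_R$. So one value of $r$ has $e(R_r)\le k^{-1/2}e(R)$. As $r\le Ck$, it satisfies $r\,e(R_r)\le\frac12k\,e(R)$ when $k$ is large.

Now repeat the argument with $R_r$ in place of $R$, and so on. The error terms are dominated by a geometric series with sum $2Ck\,e(R)$. The terms $J$ tend to zero because $u$ is continuous and the widths of the rectangles tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rem}]
By Lemma~\ref{vert} and the discussion above, we may assume that no row is empty, and we have to prove \eqref{goal}.

\textbf{Case 1: $\Theta\ge n/m$.} For a $q^*$-measure $\nu$, Lemma~\ref{island} and \eqref{nu} give
\[
\int s_k^2\,d\nu\le\sum_{\by\in\Sigma^k}\nu(I(\by))A(\by)\sum_{Z\text{ in row }\by}\sup|[u]_Z|^2\le CC_\nu\Big(\frac{n}{m\Theta}\Big)^k\eta_k^2\to0 .
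\]
Apply Lemma~\ref{flow}.

\textbf{Case 2: $\Theta\ge1$ and the RSC holds with a word $\bw$ of length $d$.} Take $\theta=\bw0^\infty$. By \eqref{hered}, Lemma~\ref{local}(2) applies to every run in every row $\by\bw$. For $\by\in\Sigma^k$, the regions in that lemma lie in $V_k$ and have bounded overlap. So the sum in \eqref{pass} is $O(\eta_k^2)=o(1)$. Apply Lemma~\ref{transfer}.

\textbf{Case 3: two rows are single.} Let $q$ give mass $1/2$ to each of them, so that $H(q)>0=\Lambda(q)$. For a $q$-measure $\nu$, the sequence $A_k(\omega)$ is bounded for $\nu$-almost every $\omega$. By the continuity of $u$, the numbers $J_Z$ tend to zero uniformly as the level increases. So $s_k\to0$ $\nu$-almost everywhere, and Lemma~\ref{flow} applies.

\textbf{Case 4.} After a reflection we may assume that $a_0=1$ and $\#C_j=1$. Then $\Theta>1$, so by Case~1 we may also assume that $n>m$. Take $\theta=0j0^\infty$ and $d=1$. By Lemma~\ref{lone}, the sum in \eqref{pass} is $O(k^2)=o(\Theta^k)$. Apply Lemma~\ref{transfer}.
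\end{proof}

\section{Non-removable Bedford-McMullen sets}

In this section $E$ need not be totally disconnected. In both cases of Theorem~\ref{non} no row is empty and $n>m$, because $\Theta\ge m/n$. We construct functions whose distributional $x$-derivative has a nonzero singular part carried by $E$. As in \cite{Tecu}, they are Cantor staircases on horizontal lines. The work lies in matching the staircases of neighbouring rows.

\begin{proof}[Proof of Theorem~\ref{non}(1)]
Since $\Theta<1$, all $a_j\ge2$. For a rectangle $R$ of level $k$ in the row $\by$, write $A(R)=A(\by)$. Then $\sum_RA(R)^{-2}=\Theta^k$. Put
\[
f_k=\sum_{R}\frac{\mathbf 1_R}{A(R)w_k},\qquad g_k(x,y)=\int_{-\infty}^x(f_{k+1}-f_k)(t,y)\,dt .
\]
Up to finitely many horizontal lines, $g_k$ vanishes off $Q_k$. On $R$ it is bounded by $1/A(R)\le2^{-k}$, and it is independent of $y$ in each of the $m$ subrows of $R$. The measures $f_k\,dx\,dy$ converge weakly to a probability measure $\mu$ on $E$.

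Let $\kappa_k$ be the uniform probability density on $[-w_k,w_k]$, and let $*$ denote convolution in $y$. Define
\[
u=\sum_{k\ge0}g_k*\kappa_k .
\]
Each term is continuous and the series converges uniformly. So $u$ is continuous, and it has compact support.

The contribution of $R$ to $\partial_y(g_k*\kappa_k)$ is at most $C/(A(R)w_k)$ in absolute value, and is supported on a set of area at most $Cw_k^2$. These sets have bounded overlap. Hence $\|\partial_y(g_k*\kappa_k)\|_2^2\le C\Theta^k$, and $\partial_yu\in L^2(\R^2)$.

Summation by parts gives, in the sense of distributions,
\[
\partial_xu=\mu-f_0*\kappa_0+\sum_{k\ge1}f_k*(\kappa_{k-1}-\kappa_k).
\]
The contribution of $R$ to the $k$-th term is at most $1/(A(R)w_k)$ in absolute value, and is supported within vertical distance $w_{k-1}$ of the top and bottom edges of $R$. So this term also has squared $L^2$ norm at most $C\Theta^k$. Thus $\partial_xu-\mu\in L^2(\R^2)$. It follows that $u$ belongs to $W^{1,2}(\R^2\setminus E)$ but not to $W^{1,2}(\R^2)$.
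\end{proof}

For sealed sets we pass from one row to the next through the contact points. This creates discontinuities, which can be removed because points have zero capacity. The same fact underlies the treatment of the gasket in \cite{N19}.

\begin{lem}\label{count}
Let $E$ be removable and of zero area. Let $u\in W^{1,2}(\R^2\setminus E)$ be bounded, compactly supported, and continuous at every point outside a countable set. Then $u\in W^{1,2}(\R^2)$.
\end{lem}

\begin{proof}
Let $\osc(u,z)$ denote the oscillation of $u$ at the point $z$. We may assume that it is less than $1$ everywhere. Fix $\delta>0$ and put $u_0=u$.

Suppose that $u_k$ satisfies the hypotheses on $u$, and that $\osc(u_k,\cdot)<2^{-k}$. A partition of unity gives $g\in C_c^\infty$ with $|u_k-g|\le2^{-k}$. The set $X=\{\osc(u_k,\cdot)\ge2^{-k-1}\}$ is compact and countable, so it has zero capacity. Hence there are $\varphi\in C_c^\infty$ with $0\le\varphi\le1$ and $\varphi=1$ near $X$, and with arbitrarily small $W^{1,2}$ norm. By dominated convergence we can choose $\varphi$ so that
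\[
\|\varphi(u_k-g)\|_{W^{1,2}(\R^2\setminus E)}<2^{-k-1}\delta .
\]
Put $u_{k+1}=u_k-\varphi(u_k-g)$. Then $\osc(u_{k+1},\cdot)=(1-\varphi)\osc(u_k,\cdot)<2^{-k-1}$, so the induction continues.

The $u_k$ converge uniformly to a continuous function within distance $\delta$ of $u$ in $W^{1,2}(\R^2\setminus E)$. This function lies in $W^{1,2}(\R^2)$ because $E$ is removable. Since $E$ has zero area, $W^{1,2}(\R^2)$ is closed in $W^{1,2}(\R^2\setminus E)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{non}(2)]
For $1\le j\le m-1$ choose $P_j\subset C_j$ consisting of two points if $a_0=1$ or $a_{m-1}=1$, and of one point otherwise. Let $\sigma_j$ be the uniform probability measure on the abscissae of $P_j$. Fix $L\ge1$ so large that distinct points of $P_j$ are more than $w_L$ apart and
\begin{equation}\label{lam}
\lambda:=\frac mn\Theta+2m\sum_{r\ge L}\Big(\frac mn\Big)^{r+1}<1 .
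\end{equation}
Put $\varepsilon=m^{-L-2}$, $U=[\varepsilon,1-\varepsilon]$ and $\Gamma=\{1/m,\dots,(m-1)/m\}$. Constants may now depend on $L$.

\textbf{Step 1: pieces.} A \emph{piece} $\alpha$ will be a family of $N_\alpha$ rectangles in one row of some level $k_\alpha$. We use two kinds.
\begin{itemize}
\item The \emph{main piece} $j\in\Sigma$ consists of the $a_j$ rectangles of the row $j$.
\item Let $1\le j\le m-1$ and $r\ge L$. For each $z\in P_j$, choose a rectangle of the row $j0^{r-1}$ containing $z$, and take all its subrectangles in the row $j0^r$. Together these form a \emph{contact piece} of level $r+1$ above the line $y=j/m$. A contact piece below this line is defined in the same way from the rows $(j-1)(m-1)^{r-1}$ and $(j-1)(m-1)^r$.
\end{itemize}
By the choice of $P_j$, every contact piece has $N_\alpha\ge2$. By \eqref{lam},
\begin{equation}\label{sum}
\sum_\alpha\frac1{N_\alpha}\Big(\frac mn\Big)^{k_\alpha}\le\lambda .
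\end{equation}

Let $y_\alpha\in[0,1]$ be the relative position of a height $y$ in the row of $\alpha$. Put\[
U_\alpha=\{y:\varepsilon<y_\alpha<1-\varepsilon\},\qquad g_\alpha(y)=\frac{\dist(y,\R\setminus U_\alpha)}{|U_\alpha|} .
\]
Let $y\in U\setminus\Gamma$ and $d(y)=\dist(y,\Gamma)$. If $d(y)>h_{L+3}$, then $y\in U_\alpha$ for a main piece. Otherwise $h_{r+3}<d(y)\le h_{r+2}$ for some $r>L$, and $g_\alpha(y)\ge1/C$ for a contact piece of level $r+1$. By compactness, $\sum_\alpha g_\alpha\ge1/C$ on all of $U\setminus\Gamma$.

Each $y$ lies in boundedly many $U_\alpha$, all of length at least $d(y)/C$. So the functions $\psi_\alpha=g_\alpha/\sum_\beta g_\beta$ form a locally finite, locally Lipschitz partition of unity on $U\setminus\Gamma$, with
\begin{equation}\label{psi}
\sum_\alpha|\psi_\alpha'(y)|\le C/d(y).
\end{equation}

\textbf{Step 2: a fixed point.} Let $\mathcal M$ be the space of weakly continuous families $\mu=(\mu_y)_{y\in U}$ of probability measures on $[0,1]$. Write $F(x,y)=\mu_y((-\infty,x])$. The space $\mathcal M$ is complete for the metric $\sup_y\int|F-\widetilde F|\,dx$.

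For $y\in\overline{U_\alpha}$, let $\mu^\alpha_y$ be the average, over the rectangles $R$ of $\alpha$, of the image of $\mu_{y_\alpha}$ under the increasing affine map of $[0,1]$ onto the base of $R$. Define
\[
(T\mu)_y=\sum_\alpha\psi_\alpha(y)\mu_y^\alpha\quad(y\notin\Gamma),\qquad (T\mu)_{j/m}=\sigma_j .
\]
Near $y=j/m$, only contact pieces of that line with large level occur. They give equal mass to small intervals around the atoms of $\sigma_j$. Hence $T\mu\in\mathcal M$.

The map $T$ contracts distances by the factor $1/n$, so it has a fixed point $\mu$. Induction on $k$ shows that $\operatorname{supp}\mu_y\times\{y\}\subset Q_k$ for all $k$ and $y$. So $\mu_y$ is carried by the slice of $E$ at height $y$.

\textbf{Step 3: energy.} Consider any element of $\mathcal M$ for which $F(x,\cdot)$ is absolutely continuous for almost every $x$ and $\mathcal E=\|F_y\|_{L^2(\R\times U)}$ is finite. Let $F^\alpha$ and $TF$ be the distribution functions of $\mu^\alpha$ and $T\mu$. If $x$ is not an atom of any $\sigma_j$, then $TF(x,\cdot)$ is constant near each point of $\Gamma$. So $TF(x,\cdot)$ is absolutely continuous for almost every $x$, and
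\[
\partial_yTF=\sum_\alpha\psi_\alpha'F^\alpha+\sum_\alpha\psi_\alpha\,\partial_yF^\alpha .
\]

Since $\sum\psi'_\alpha=0$, the first sum vanishes wherever the relevant $F^\alpha$ coincide. In particular it vanishes for $x\notin[0,1]$. Suppose that $h_{i+1}<|y-j/m|\le h_i$ with $i>L+3$. The pieces that occur at $y$ are then contact pieces whose levels are within $C$ of $i$. Their functions $F^\alpha$ coincide unless $x$ is within $Cw_i$ of an atom of $\sigma_j$. By \eqref{psi}, the squared $L^2$ norm of the first sum is at most
\[
C+C\sum_i w_i/h_i=:C_0^2<\infty .
\]

For the second sum, a change of variables gives
\[
\int_{\R\times U_\alpha}|\partial_yF^\alpha|^2=\frac1{N_\alpha}\Big(\frac mn\Big)^{k_\alpha}\mathcal E^2 .
\]
By Jensen's inequality and \eqref{sum}, its squared norm is at most $\lambda\mathcal E^2$. Thus
\[
\|\partial_yTF\|_2\le C_0+\sqrt\lambda\,\mathcal E .
\]
Start from the family in which every $\mu_y$ is Lebesgue measure, and iterate $T$. The energies stay bounded, so the fixed point satisfies $F_y\in L^2(\R\times U)$ in the sense of distributions.

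\textbf{Step 4: atoms.} We return to the fixed point. Let $Y$ be the countable set of heights which are $m$-adic rationals, or whose digits are eventually equal to the index of the single row, if there is one. Let $b(y)$ be the largest mass of an atom of $\mu_y$, viewed as a measure on $\R/\mathbb Z$. Put $M=\sup_{U\setminus Y}b$.

Let $y\in U\setminus Y$. Then $y_\alpha\in U\setminus Y$ whenever $\psi_\alpha(y)>0$. The bases of the rectangles of a piece meet only at endpoints, and we have identified $0$ with $1$. Therefore
\[
b(y)\le\sum_\alpha\psi_\alpha(y)\frac{b(y_\alpha)}{N_\alpha}.
\]
Only the main piece of the single row has $N_\alpha=1$, and for this piece $y_\alpha$ is obtained by deleting the first digit of $y$. Induction on the number of initial digits of $y$ equal to the index of that row gives $b(y)\le M/2$. Hence $M=0$.

So there are only countably many points $(x,y)$ with $\mu_y(\{x\})>0$. At every other point $F$ is continuous, by the weak continuity of $\mu$.

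\textbf{Step 5: conclusion.} Take a nonzero smooth function $\zeta\ge0$ supported in the interior of $U$, and let $F_0(x)=\min\{1,\max\{x,0\}\}$. The function
\[
u(x,y)=\zeta(y)\big(F(x,y)-F_0(x)\big)
\]
is bounded, compactly supported, and continuous outside a countable set. By Step~3, $\partial_yu\in L^2(\R^2)$. The derivative $\partial_xu$ is a bounded function plus the nonzero measure $\zeta(y)\,d\mu_y(x)\,dy$, which is carried by $E$. Thus $u$ lies in $W^{1,2}(\R^2\setminus E)$ but not in $W^{1,2}(\R^2)$. By Lemma~\ref{count}, $E$ is not removable.
\end{proof}

\section{Application to quasiconformal equivalence}

A quasiconformal map of the plane preserves null sets and changes Dirichlet integrals by a bounded factor. It therefore preserves removability. In particular, so does every bi-Lipschitz map of the plane.

The sets $E_1$ and $E_2$ of Example~\ref{ex1} have the same grid and two rectangles in every row. Their Hausdorff, box, Assouad and lower dimensions all equal $1+\log2/\log7$. By \cite{LMR}, both gap sequences are comparable to $k^{-\log7/\log6}$. Yet only $E_2$ is removable, so no quasiconformal map of the plane takes $E_1$ onto $E_2$.

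Dimension gives no information in general. Put $a$ rectangles in every row, using the columns $1,5,9,\dots$ in even rows and $3,7,11,\dots$ in odd rows, where $n>4a$ and $n\ge m$. The strong separation condition holds, and the Hausdorff dimension is $1+\log a/\log n$. By Corollary~\ref{cor}, the set is removable if and only if $a\le m$. Taking $a=m$ and $a=m+1$, we see that the dimensions of the removable sets and those of the non-removable sets are both dense in $(1,2)$.

\section{Further remarks}

\subsection{The role of continuity}
In the proof of Theorem~\ref{non}(2), only Step~4 needs more than that $E$ is linked. Hence every linked set with $\Theta<n/m$ admits a bounded function in $W^{1,2}(\R^2\setminus E)$ that is not in $W^{1,2}(\R^2)$. The first set of Example~\ref{ex2} is thus a self-affine Cantor set which is removable for continuous Sobolev functions, but not for all Sobolev functions.

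\subsection{The exponent $2/3$}
For a totally disconnected sealed set with $a$ rectangles in every row, the criterion for removability reads $an\le m^2$. A pattern with one rectangle per column, like that of a graph, has $a=n/m$. The inequality then becomes $\log m/\log n\ge2/3$, which agrees with the critical exponent for H\"older graphs in \cite{Tecu,Liu}.

\subsection{Exceptional sets}
A totally disconnected exceptional set is non-removable if $\Theta<1$ and removable if $\Theta\ge n/m$, by Theorems~\ref{non} and \ref{rem}. We have not decided the range $1\le\Theta<n/m$ for these sets. In them, some horizontal passages are closed only by corner contacts between horizontally adjacent rectangles, and we do not know whether the threshold can lie strictly between $1$ and $n/m$.

\end{document}
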